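\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\NN}{\mathcal N}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{A tunable ladder of zero sounds in Rabi-coupled Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sound in a two-component Fermi gas with weak contact repulsion and Rabi frequency $\Omega$. At fixed nonzero $\Omega$, the Hartree approximation omits a term that affects the binding of zero sound at leading order. We solve the Landau equation with the complete second-order interaction function, keeping all angular harmonics. This gives the fastest zero sound at every $\Omega$ below the saturation value $\Omega_c$, in two and three dimensions, with uniform error bounds. In two dimensions the Rabi coupling also tunes the number of zero sounds. Near saturation they form a ladder of alternately longitudinal and transverse modes, at arbitrarily weak coupling. The highest velocities follow an Airy law, and the number of modes diverges as $(\Omega_c-\Omega)^{-1/3}$.
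\end{abstract}

\maketitle

\section{Introduction}

A resonant field between two hyperfine levels is one of the simplest controls available for an atomic Fermi gas. It splits the Fermi surface into two surfaces whose radii can be varied continuously. Sound can now be followed from the collisionless to the hydrodynamic regime in uniform gases \cite{huang}, so it is natural to ask how far this control extends to the collective modes.

Lepori and Salasnich \cite{ls} addressed the question in the Hartree approximation. They found one zero sound and one first sound, with velocities that can be tuned by the Rabi frequency $\Omega$. Beyond this approximation, Taillat and Kurkjian \cite{tk} showed that in the balanced three-dimensional gas the second-order Landau function changes the prefactor of the exponentially small velocity shift of zero sound. The polarized three-dimensional gas was treated in the low-density expansion by Bashkin and Meyerovich \cite{bm}. In two dimensions the second-order Landau function is known at any polarization \cite{erz,am}, and the kinetic equation has been solved with the harmonics $l\le3$ \cite{lam}. The role of the Pauli principle in zero sound goes back to Mermin \cite{mermin}, and second-order terms are known to be decisive in dipolar gases \cite{lu}.

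Here we solve the second-order Landau equation without truncating the harmonics. We first obtain the fastest zero sound, Eq.~(\ref{res1}). We then show that in two dimensions the whole zero-sound spectrum near saturation is that of a one-dimensional Schr\"odinger operator, Eq.~(\ref{res2}). From this we get the velocities of a ladder of modes, Eq.~(\ref{airy}), and we also determine their number, Eq.~(\ref{res3}). To our knowledge this ladder has not been found before. The results are proved for the second-order Landau equation; higher orders are discussed in Sec.~\ref{valid}. The Appendices contain the integrals and the counting argument.

\section{The model}

In terms of the dressed fields $\hat\psi_\pm=(\hat\psi_\uparrow\mp\hat\psi_\downarrow)/\sqrt2$, the Hamiltonian of Ref.~\cite{ls} is
\begin{multline}
\hat H=\int d\mathbf r\Big\{\sum_{\sigma=\pm}\hat\psi_\sigma^\dagger\Big(-\frac{\hbar^2\nabla^2}{2m}-\mu-\sigma\hbar\Omega\Big)\hat\psi_\sigma\\
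+g\,\hat n_+\hat n_-\Big\},
\end{multline}
with $g>0$. Each dressed population is conserved. The Rabi term therefore only fixes the polarization $\zeta=(n_+-n_-)/n$, or equivalently the ratio of the Fermi wave numbers,
\begin{equation}
x=k_-/k_+\in(0,1].
\end{equation}
One has $x=1$ at $\Omega=0$, and $x\to0$ at the saturation frequency $\Omega_c$. We write $x_+=1$, $x_-=x$.

The bare densities of states are $N_\sigma=m/2\pi\hbar^2$ in dimension $D=2$ and $N_\sigma=mk_\sigma/2\pi^2\hbar^2$ in $D=3$. We define
\begin{equation}
u=gN_+,\qquad b=g\sqrt{N_+N_-}=u\,x^{(D-2)/2}.
\end{equation}
In terms of the scattering length $a$, $u=2k_+a/\pi$ for $D=3$ and $u\simeq1/|\ln k_+a|$ for $D=2$.

Fermi and zero-sound velocities are measured in units of $\hbar k_+/m$, and $\av{\cdots}$ denotes a normalized angular average. We assume throughout that $u$ is below a small fixed constant. The constants $C$ and those in $O(\cdot)$ do not depend on $u$, $x$ or the mode index.

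\section{Equation of state}

\subsection{Landau function}

Let $f_{\sigma\sigma'}(\theta)$ be the Landau function for Fermi momenta at a relative angle $\theta$, and set $F_{\sigma\sigma'}=N_+f_{\sigma\sigma'}$ and $t=|\sin(\theta/2)|$. Through second order \cite{bm,am},
\begin{equation}
\begin{gathered}
F_{++}=b^2\ell_D(t/x),\qquad F_{--}=u^2\ell_D(xt),\\
F_{+-}=u+u^2h(\theta),
\end{gathered}
\label{F}
\end{equation}
where $\ell_D$ is the static Lindhard function,
\begin{equation}
\begin{aligned}
\ell_2(z)&=1-\operatorname{Re}\sqrt{1-z^{-2}},\\
\ell_3(z)&=\frac12+\frac{1-z^2}{4z}\ln\Big|\frac{1+z}{1-z}\Big|.
\end{aligned}
\end{equation}
Both are nonincreasing and obey $0\le1-\ell_D(z)\le\min(1,z^2)$. For $D=2$, $h=\ln|1+xe^{i\theta}|$. Appendix~\ref{appA} rederives Eq.~(\ref{F}) and shows that in both dimensions
\begin{equation}
|h|\le C\Lambda,\qquad \av{h\cos\theta}=O(x),
\label{hb}
\end{equation}
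with $\Lambda=1+|\ln(1+\cos\theta)|$.

The term $F_{++}$ describes two majority atoms exchanging a minority particle-hole pair. The same term drives Kohn-Luttinger pairing in a polarized gas \cite{kc}. For $D=2$ it is a forward peak whose width is of order $x$ and whose height $u^2$ stays finite as the minority disappears.

\subsection{Fermi velocities and polarization}

Galilean invariance and Eq.~(\ref{hb}) give the Fermi velocities
\begin{equation}
w_\sigma=x_\sigma-\sum_{\sigma'}x_{\sigma'}^{D-1}\av{F_{\sigma\sigma'}\cos\theta}=x_\sigma[1+O(u^2)].
\end{equation}
For $D=2$ we introduce the harmonics
\begin{equation}
\phi_l=\av{\ell_2(t/x)\cos l\theta},\qquad |\phi_l|\le\phi_0 .
\end{equation}
The substitution $\cos(\theta/2)=\sqrt{1-x^2}\sin\beta$ gives $\phi_0=x$ and $\phi_1=x-x^2$. Since $\av{h\cos\theta}=x/2$,
\begin{equation}
w_+=1-u^2\Big(x-\frac{x^2}2\Big),\qquad w_-=x\Big(1-\frac{u^2}2\Big).
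\label{w}
\end{equation}
Let $\mu_\sigma$ be the chemical potentials without the Rabi term. The $l=0$ harmonics give, still for $D=2$,
\begin{equation}
N_+\frac{\partial\mu_\sigma}{\partial n_{\sigma'}}=
\begin{pmatrix}1+u^2x^2/2&u\\u&1+u^2/2\end{pmatrix}.
\label{comp}
\end{equation}
In equilibrium $\mu_+-\mu_-=2\hbar\Omega$. Integrating Eq.~(\ref{comp}) with $k_+\,du/dk_+=u^2$ yields $2\hbar\Omega=n\zeta(1-u+u^2/2)/N_+$. Near saturation, therefore,
\begin{equation}
x^2=\frac{1-\zeta}{1+\zeta}\simeq\frac12\Big(1-\frac{\Omega}{\Omega_c}\Big)[1+O(u^2)].
\label{xO}
\end{equation}

\section{Collective dynamics}

A long-wavelength mode of frequency $\omega$ is a first sound if $\omega\tau\ll1$ and a zero sound if $\omega\tau\gg1$, where $\tau$ is the collision time. In the second case, let $\delta k_\sigma$ be the displacement of the Fermi surface $\sigma$, and let $\vartheta$ be the angle from the direction of propagation. For $\Phi_\sigma=x_\sigma^{(D-1)/2}\delta k_\sigma$, the Landau equation \cite{baym} for a wave of velocity $c$ reads
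\begin{equation}
\begin{gathered}
c\,\Phi=\cos\vartheta\;M\Phi,\\
(M\Phi)_\sigma=w_\sigma\Phi_\sigma+\sum_{\sigma'}(x_\sigma x_{\sigma'})^{\frac{D-1}2}\av{F_{\sigma\sigma'}\Phi_{\sigma'}}.
\end{gathered}
\label{landau}
\end{equation}
At small $u$ the operator $M$ is positive, so the velocities form the spectrum of the self-adjoint operator $M^{1/2}\cos\vartheta\,M^{1/2}$. The interaction is compact, and the particle-hole continuum ends at $\max w_\sigma$. The undamped zero sounds are the eigenvalues $c_1\ge c_2\ge\dots$ above this edge. By congruence, the number of modes faster than $c$ is
\begin{equation}
\NN(c)=\operatorname{ind}\big(cM^{-1}-\cos\vartheta\big),
\label{index}
\end{equation}
where ind denotes the number of negative eigenvalues.

\section{First sound}

In a hydrodynamic wave the two components move together. Since each is conserved, $\delta n_\sigma/n_\sigma=\delta n/n$. The Euler equation then gives the known velocity \cite{lam}
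\begin{equation}
v_1^2=\frac1{mn}\sum_{\sigma\sigma'}n_\sigma n_{\sigma'}\frac{\partial\mu_\sigma}{\partial n_{\sigma'}}.
\end{equation}
For $D=2$, Eq.~(\ref{comp}) turns this into
\begin{equation}
v_1^2=\frac{n}{2mN_+}\Big[1+\zeta^2+u(1-\zeta^2)+\frac{u^2}2(1-\zeta)\Big].
\end{equation}
Reference~\cite{ls} compresses the gas at fixed $\Omega$, which lets the populations convert into each other, and finds $1+u$ in place of the bracket. With conserved populations $v_1$ depends on $\Omega$ in two dimensions as well.

\section{Zero sound}

\subsection{The fastest mode}

Write $M=w^{1/2}(1+K)w^{1/2}$ with $w=\operatorname{diag}(w_+,w_-)$, and define
\begin{equation}
A=\frac{K}{1+K},\qquad R_\sigma=\frac{c}{c-w_\sigma\cos\vartheta},\qquad\rho_\sigma=\av{R_\sigma}.
\end{equation}
Explicitly, $\rho_\sigma=(c/w_\sigma)\artanh(w_\sigma/c)$ for $D=3$ and $\rho_\sigma=c/\sqrt{c^2-w_\sigma^2}$ for $D=2$. In both cases $\rho_\sigma\ge1$. The operator in Eq.~(\ref{index}) equals $c\,w^{-1/2}(R^{-1}-A)w^{-1/2}$. Hence $\NN(c)$ is the number of eigenvalues larger than one of $B=R^{1/2}AR^{1/2}$.

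All the kernels of $K$ are $O(b)$ in mean square. For $n\ge2$ the kernels of $K^n$ are then bounded pointwise by $(Cb)^n$. Expanding $A=K-K^2+\dots$, we find
\begin{equation}
\begin{aligned}
A_{+-}&=b+O(ub\Lambda),\\
A_{++}&=-b^2[1-\ell_D(t/x)]+O(ub^2),\\
A_{--}&=-b^2[1-\ell_D(xt)]+O(ub^2).
\end{aligned}
\label{A}
\end{equation}
The leading diagonal amplitudes vanish at $\theta=0$, as the Pauli principle requires \cite{mermin}. The Hartree approximation has $A_{\sigma\sigma}\simeq-b^2$ instead.

If we keep only $A_{+-}=b$, we obtain an operator $B_0$ of rank two, with eigenvalues $\pm z$, where
\begin{equation}
z=b\sqrt{\rho_+\rho_-}.
\end{equation}
We bound the three omitted contributions in the Hilbert-Schmidt norm. We use $0<R_\sigma\le1/\sin^2(\vartheta/2)$, and primes refer to the second direction in a kernel.

(i) The function $\Lambda$ is bounded unless $|\theta|>2\pi/3$. In that case one of the two directions has $|\vartheta|\ge\pi/3$, where $R_\sigma\le4$, and we integrate $\Lambda^2$ over that direction. Thus $\av{R_+R_-'\Lambda^2}\le C\rho_+\rho_-$, and the off-diagonal error is $O(uz)$.

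(ii) The terms $O(ub^2)$ contribute at most $Cub^2\rho_\sigma\le Cuz^2$.

(iii) The triangle inequality for chords gives $t\le|\sin(\vartheta/2)|+|\sin(\vartheta'/2)|$. For both diagonal blocks, therefore,
\[
(1-\ell_D)^2\le2\min\Big(1,\frac{\sin^2\frac\vartheta2}{x^2}\Big)+2\min\Big(1,\frac{\sin^2\frac{\vartheta'}2}{x^2}\Big).
\]
The squared norm of these terms is then at most $4b^4\rho_\sigma\gamma\le4z^2b^2\gamma$, where $\gamma=\av{\min\{\sin^{-2}(\vartheta/2),x^{-2}\}}$. One has $\gamma\le C/x$ for $D=2$ and $\gamma\le C(1+|\ln x|)$ for $D=3$.

Together these give $\|B-B_0\|\le C\epsilon(z+z^2)$, where
\begin{equation}
\epsilon=u\quad(D=3),\qquad\epsilon=u/\sqrt x\quad(D=2).
\end{equation}
The function $z(c)$ decreases continuously from infinity at the edge to $b$ at $c=\infty$. For small $\epsilon$ and a suitable constant $C'$, we have $\NN=0$ at $z=1-C'\epsilon$ and $\NN\ge1$ at $z=1+C'\epsilon$. A zero sound therefore exists, and the fastest one satisfies
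\begin{equation}
g^2N_+N_-\;\rho_+(c_1)\,\rho_-(c_1)=1+O(\epsilon).
\label{res1}
\end{equation}
The Hartree relation, which is that of Ref.~\cite{ls} up to the normalization of $g$, has $\rho_\sigma-1$ in place of $\rho_\sigma$. The two agree at leading order only if both $\rho_\sigma$ are large, and this requires $x$ close to one.

Equation (\ref{res1}) forces the larger $\rho_\sigma$ to exceed $1/(2u)$, so $c_1=1+O(u^2)$. Below we use the distance from the edge,
\begin{equation}
\delta_j=c_j/w_+-1.
\end{equation}

\subsection{$D=3$ case}

Uniformly for $0\le\Omega<\Omega_c$, Eq.~(\ref{res1}) becomes
\begin{equation}
\Big(\frac{2k_+a}\pi\Big)^2\artanh\frac{w_+}{c_1}\,\artanh\frac{w_-}{c_1}=1+O(k_+a).
\end{equation}
At $\Omega=0$ this gives the usual exponent $\ln\delta_1\simeq-\pi/k_+a$, whose prefactor was obtained in Ref.~\cite{tk}. For $x$ bounded away from one it gives
\begin{equation}
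\ln\delta_1=-\frac{\pi^2\,[1+O(k_+a)]}{2(k_+a)^2\artanh x}.
\end{equation}
The Hartree result has $\artanh x-x$ in the denominator. Its exponent is too large by a factor that grows as $3/x^2$ near saturation.

\subsection{$D=2$ case}

For $x\gg u^2$, Eq.~(\ref{res1}) reads
\begin{equation}
(c_1^2-w_+^2)(c_1^2-w_-^2)=u^4\,[1+O(u/\sqrt x)].
\label{2d}
\end{equation}
At fixed $x<1$ this gives $\delta_1\simeq u^4/[2(1-x^2)]$. The Hartree value is smaller by the factor $(1-\sqrt{1-x^2})^2$, which is about $1/12$ already for $n_+=2n_-$.

When $x$ is comparable to $u^2$, a single separable term no longer describes the interaction. From now on we take $x\le1/2$ and introduce
\begin{equation}
\kappa=u^2/x.
\end{equation}

\subsubsection*{Elimination of the minority component}

In the basis $e^{il\vartheta}$, the operator $\cos\vartheta$ is a nearest-neighbour hopping of amplitude $1/2$. Chains of this type have been used for shear sound \cite{khoo} and for the discrete modes of critical Fermi surfaces \cite{mandal}. The blocks of $M$ are diagonal in $l$:
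\begin{equation}
\begin{gathered}
M_{++}=w_++u^2\phi_l,\qquad M_{--}=w_-+u^2x\,\delta_{l0},\\
M_{+-}=\sqrt x\,\eta_l,
\end{gathered}
\end{equation}
with $\eta_0=u$ and $\eta_l=-u^2(-x)^{|l|}/(2|l|)$ for $l\ne0$.

For $c>w_+$ we have $\|M_{--}\|\le2c/3$. Since $(M^{-1})_{--}\ge M_{--}^{-1}$, the minority block of the operator in Eq.~(\ref{index}) is positive. Taking the Schur complement gives
\begin{equation}
\begin{gathered}
\NN(c)=\operatorname{ind}\big[c\,(M_{++}+\Sigma)^{-1}-\cos\vartheta\big],\\
\Sigma=x\,\eta\,(c-\cos\vartheta\,M_{--})^{-1}\cos\vartheta\;\eta .
\end{gathered}
\label{schur}
\end{equation}
The operator between the two factors $\eta$ is $\cos\vartheta/c+O(x)$. Moreover $2^{|l|/2}\eta_l=u\delta_{l0}+O(u^2x)$, and $\cos\vartheta$ has no diagonal element at $l=0$. Hence, as an operator inequality,
\begin{equation}
\pm\Sigma\le Cu^2x^2\,2^{-|l|}.
\end{equation}
The inverse is operator monotone. With $s=c/w_+$, it follows that $\NN(c)$ lies between the indices of the two chains
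\begin{equation}
(s-1)+(1-\cos\vartheta)-s\,U^\pm_l,
\label{chain}
\end{equation}
whose potentials are
\begin{equation}
U_l^\pm=1-\frac{w_+}{w_++u^2\phi_l\pm Cu^2x^22^{-|l|}}.
\label{U}
\end{equation}

\subsubsection*{Continuum limit}

Define
\begin{equation}
V(y)=\int_{-\infty}^\infty\frac{dq}{2\pi}\,\ell_2\Big(\frac{|q|}2\Big)e^{iqy}=\int_{|y|}^\infty\frac{J_1(2r)}r\,dr.
\label{V}
\end{equation}
The two expressions agree because they have the same Laplace transform,
\begin{equation}
\tilde V(p)=\frac12+\frac1p-\frac{\sqrt{p^2+4}}{2p}.
\end{equation}
In particular $|V|\le V(0)=1$ and $|V'|\le1$.

The numbers $\phi_l$ and $xV(xl)$ are the Fourier transforms of $\ell_2(t/x)$ on $[-\pi,\pi]$ and of $\ell_2(|\theta|/2x)$ on the real line. These two functions are nonnegative and have the same integral $2\pi x$. The first dominates the second on $[-\pi,\pi]$, and the second has mass $O(x^2)$ outside. Their $L^1$ distance is thus $O(x^2)$, and $\phi_l=xV(xl)+O(x^2)$ for all $l$.

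The chains (\ref{chain}) have no negative eigenvalue unless $s-1=O(u^2x)$. In that range
\begin{equation}
sU_l^\pm=W(l)+O(u^2x^2),\qquad W(r)=u^2xV(xr).
\end{equation}
By the min-max principle \cite{rs}, $\delta_j$ equals the $j$th binding energy of $1-\cos\vartheta-W(l)$, up to $O(u^2x^2)$.

We now compare this chain with $-\frac12\partial_r^2-W(r)$ on the line. We map sequences to functions by linear interpolation, and functions to sequences by averaging over unit cells. Neither map increases the kinetic energy $\mathcal T$. Each changes the squared norm by at most $\mathcal T$, and the potential energy by at most
\[
C\big(\|W'\|_\infty\|\psi\|^2+\|W\|_\infty\mathcal T\big).
\]
On a subspace of negative energy one has $\mathcal T\le u^2x\|\psi\|^2$. Both maps are injective there, and they raise Rayleigh quotients by at most $C(u^2x^2+u^4x^2)$. By min-max, the binding energies of the two operators differ by $O(u^2x^2)$.

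Finally we set $y=xr$. Let $E_1(\kappa)\ge E_2(\kappa)\ge\dots$ be the binding energies of
\begin{equation}
H_\kappa=-\frac12\frac{d^2}{dy^2}-\kappa V(y).
\end{equation}
We set $E_j=0$ or $\delta_j=0$ when the corresponding state is absent. For all $x\le1/2$ and all $j$, we have obtained
\begin{equation}
\big|\,\delta_j-x^2E_j(u^2/x)\,\big|\le Cu^2x^2 .
\label{res2}
\end{equation}
Every step respects the reflection $\vartheta\to-\vartheta$, so Eq.~(\ref{res2}) holds in each parity sector. Even states are longitudinal sounds and odd states are transverse sounds.

The trial function $e^{-\kappa|y|}$ gives $E_1\ge\kappa^2(1-\kappa)/2$, and $E_1$ increases with $\kappa$. For $x\le u^{3/2}$, Eq.~(\ref{res2}) therefore fixes $\delta_1$ with relative error $O(u)$. For $x\ge u^{3/2}$, Eq.~(\ref{2d}) fixes it with relative error $O(u^{1/4})$. The two formulas together cover every $\Omega<\Omega_c$.

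\subsubsection*{The ladder of modes}

On the half-line, the odd trial function $ye^{-p|y|/2}$ has energy $1/(4p)-\kappa\tilde V''(p)$. At $p=\sqrt5$ one finds $p\tilde V''=8/135$. Hence, for any fixed
\begin{equation}
\kappa>135/32
\end{equation}
and sufficiently small $u$, the gas supports an undamped transverse sound. In a two-dimensional model with only the harmonics $l=0,1$, such a mode needs the strong coupling $F_1>1$ \cite{khoo}. Here it is bound by many small harmonics acting together.

For large $\kappa$ the lowest states sit near $y=0$. Equation (\ref{V}) gives $1-V\le|y|$. It also shows that $V=1-|y|+O(|y|^3)$ near the origin, that $V<1$ for $y\ne0$, and that $V\to0$ at infinity. For every $\alpha<1$ there is thus $v_\alpha>0$ such that $1-V\ge\min(\alpha|y|,v_\alpha)$. Rescaling $y$ by $\kappa^{-1/3}$ in these two bounds, we find at fixed $j$
\begin{equation}
E_j=\kappa-[a_j+o(1)]\,(\kappa^2/2)^{1/3}.
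\end{equation}
The numbers $a_j=1.019,\,2.338,\,3.248,\dots$ are alternately the zeros of $\mathrm{Ai}'(-a)$ and of $\mathrm{Ai}(-a)$.

The term $x^2\kappa=u^2x$ cancels the shift of $w_+$ in Eq.~(\ref{w}). As $\kappa\to\infty$ we arrive at
\begin{equation}
c_j=1-[a_j+o(1)]\,\frac{(ux)^{4/3}}{2^{1/3}}.
\label{airy}
\end{equation}
The modes lie between the continuum edge $w_+\simeq1-u^2x$ and the bare Fermi velocity. They are longitudinal for odd $j$ and transverse for even $j$. They extend over $|l|\sim(ux)^{-2/3}$ harmonics, so no fixed truncation in $l$ can describe them.

The total number $\NN_0$ of undamped modes is dominated by shallow states in the oscillating tail of $V$. Appendix~\ref{appB} shows that, as $\kappa\to\infty$,
\begin{equation}
\begin{gathered}
\NN_0=[C_*+o(1)]\,(u^2/x)^{2/3},\\
C_*=\frac{4}{3\pi(4\pi)^{1/3}}\int_0^\infty\nu(q)\,q^{-5/3}\,dq .
\end{gathered}
\label{res3}
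\end{equation}
Here $\nu(q)$ is the mean number of zeros, per period $\pi$, of a real solution of the Mathieu equation $\psi''+2q\cos(2y)\psi=0$. One has $\nu\simeq q/\sqrt2$ at small $q$ and $\nu=O(\sqrt q)$ at large $q$, so $C_*$ is finite and positive. By Eq.~(\ref{xO}),
\begin{equation}
\NN_0\propto u^{4/3}\,(1-\Omega/\Omega_c)^{-1/3}.
\end{equation}

\subsection{Range of validity}
\label{valid}

The error bounds above refer to Eq.~(\ref{landau}) with the Landau function (\ref{F}). We have not bounded the higher-order terms starting from $\hat H$. The proofs do show how large such terms may be. Equation (\ref{res1}) is unaffected by corrections of the size already allowed in Eq.~(\ref{A}). By Eq.~(\ref{schur}), a correction $\delta F_{++}$ moves each $c_j$ by $O(\av{|\delta F_{++}|})$. At fixed $u$, the law (\ref{airy}) survives if this quantity is $o(x^{4/3})$, and $\NN_0$ still diverges if it is $o(x)$. A renormalization of the height of the peak only replaces $u^2$ in these laws by the new height.

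Near saturation the minority atoms are dilute identical polarons, whose short-range interaction is suppressed by the Pauli principle \cite{zala}. We therefore expect that, at any coupling for which the polaron is stable, the leading effect of higher orders is to change the height to $(m^*/m)(\partial\varepsilon_P/\partial\mu_+)^2$. Here $\varepsilon_P$ and $m^*$ are the polaron energy and mass. This extension is a conjecture.

The ladder requires a normal, collisionless gas, with $k_BT$ and $\hbar\omega$ well below the minority Fermi energy. At weak coupling it also requires a very small minority fraction, $n_-/n_+\lesssim u^4$.

\section{Conclusions}

We have solved the second-order Landau equation of a Rabi-coupled Fermi gas for the fastest zero sound at every Rabi frequency below saturation. At fixed nonzero $\Omega$, its distance from the continuum differs from the Hartree prediction at leading order: in the exponent for $D=3$, and in the coefficient for $D=2$. In two dimensions, raising $\Omega$ towards $\Omega_c$ draws an unbounded number of longitudinal and transverse sounds out of the continuum. Their velocities obey Eqs.~(\ref{res2}) and (\ref{airy}), and their number obeys Eq.~(\ref{res3}).

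\appendix

\section{Second-order integrals}
\label{appA}

We set $\hbar=m=k_+=1$ and $\int_{\mathbf k}=\int d^Dk/(2\pi)^D$. All integrals are principal values. The second-order energy density is
\[
g^2\!\int_{\mathbf p,\mathbf k,\mathbf q}\!\frac{n_{+,\mathbf p}\,n_{-,\mathbf k}\,(1-n_{+,\mathbf p+\mathbf q}-n_{-,\mathbf k-\mathbf q})}{\varepsilon_{\mathbf p}+\varepsilon_{\mathbf k}-\varepsilon_{\mathbf p+\mathbf q}-\varepsilon_{\mathbf k-\mathbf q}},
\]
where the divergence of the first term renormalizes $g$. Two derivatives with respect to the same component give
\[
f_{\sigma\sigma}=g^2N_{-\sigma}\,\ell_D\big(|\mathbf p-\mathbf p'|/2k_{-\sigma}\big).
\]
For opposite components, with Fermi momenta $\mathbf p_\pm$, one finds $f_{+-}=g+g^2(\Pi_0+\Pi_1+\Pi_2)$. Here $\Pi_0$ is the vacuum term, and
\begin{align*}
\Pi_1&=\sum_\sigma\int_{|\mathbf k|<k_\sigma}\frac1{(\mathbf k-\mathbf p_\sigma)\cdot(\mathbf p_{-\sigma}-\mathbf p_\sigma)},\\
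\Pi_2&=\sum_\sigma\int_{|\mathbf k|<k_\sigma}\frac1{(\mathbf k-\mathbf p_+)\cdot(\mathbf k-\mathbf p_-)}.
\end{align*}
Let $\mathbf P=\mathbf p_++\mathbf p_-$, $\mathbf Q=\mathbf p_+-\mathbf p_-$, $S=1+x$ and $\Delta=1-x$.

For $D=2$, with a cutoff $k_c$ on the relative momentum,
\[
\Pi_0=N_+\ln\frac Q{2k_c},\quad\Pi_1=N_+,\quad\Pi_2=N_+\ln\frac PQ.
\]
We define $u$ as the angular average of $F_{+-}$. Then $h=\ln P=\ln|1+xe^{i\theta}|$ and $k_+\,du/dk_+=u^2$, and Eq.~(\ref{hb}) follows at once.

For $D=3$, $\Pi_0=0$ after renormalization. Slicing the Fermi spheres perpendicularly to $\mathbf Q$ shows that $\Pi_1/N_+$ is the mean of $|\mathbf k|$ along the chord from $\mathbf p_-$ to $\mathbf p_+$. The term $\sigma$ of $\Pi_2$ is
\[
\frac{1}{4\pi^2}\Big[k_\sigma+\frac{\sigma S\Delta}{2P}\artanh(\hat p_\sigma\!\cdot\!\hat P)-\frac{\sigma Q}2\artanh(\hat p_\sigma\!\cdot\!\hat Q)\Big].
\]
Adding the contributions,
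\begin{multline}
h=\int_0^1|\mathbf p_-+r\mathbf Q|\,dr+\frac S2+\frac{S\Delta}{2P}\ln\frac{P+\Delta}{S+Q}\\
-\frac14\Big(Q-\frac{S\Delta}P\Big)\ln\frac{(S+Q)^2}{2x(1+\cos\theta)}.
\end{multline}
At $x=1$ this reduces to the expression in Ref.~\cite{tk}. We now use the identities
\[
P^2-\Delta^2=2x(1+\cos\theta),\quad P^2Q^2-S^2\Delta^2=4x^2\sin^2\theta.
\]
They give $|h|\le C\Lambda$ for $x\ge1/2$ and $h=1+O(x)$ for $x\le1/2$. This proves Eq.~(\ref{hb}).

\section{Number of modes}
\label{appB}

Letting $s\downarrow1$ in Eq.~(\ref{chain}), we see that $\NN_0$ lies between the indices of $1-\cos\vartheta-U^\pm_l$. We show that both satisfy Eq.~(\ref{res3}). Note that $\kappa\to\infty$ implies $x\to0$.

Put $\xi=\arcsin x$ and $y_l=\xi l$. In the variable $v=|\theta|/2\xi$, the function $1-\ell_2(t/x)$ vanishes for $v<1$. Just above $v=1$ it is $\sqrt{v-1}$ times a factor that is smooth uniformly in $x$ and equals $\sqrt{2\xi\cot\xi}$ at $v=1$. Elsewhere it is smooth and periodic, with third derivative $O(v^{-5})$. The endpoint expansion of Fourier integrals \cite{erdelyi} then gives, for $y_l\ge1$,
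\begin{equation}
\frac{\phi_l}x=\frac{A_x\cos(2y_l-\pi/4)}{2\sqrt\pi\,y_l^{3/2}}+O(y_l^{-5/2}),
\label{tail}
\end{equation}
where $A_x=1+O(x^2)$ does not depend on $l$.

Linear interpolation minimizes the kinetic energy at given values $\psi(y_l)$. The index of each chain therefore equals that of the form
\[
\mathcal Q[\psi]=\frac12\int|\psi'|^2dy-\int|\psi|^2\,d\mathfrak m,
\]
where the signed measure $\mathfrak m$ has mass $U^\pm_l/\xi$ at $y_l$. Equations (\ref{U}) and (\ref{tail}), with $|\phi_l|\le x$, give three properties of $\mathfrak m$.

(a) An interval of length $r\le1$ at position $y$ has total variation at most $C\kappa(1+|y|)^{-3/2}(r+x)$.

(b) For $y\ge1$, the tail $G(y)=\mathfrak m((y,\infty))$ obeys $|G|\le C\kappa y^{-3/2}$. This follows by summation by parts for the leading term of Eq.~(\ref{tail}), and by direct summation for the remainders.

(c) Consider an interval of fixed length at $y=\sigma\kappa^{2/3}$, with $\sigma$ in a compact subset of $(0,\infty)$. On it, the primitive of $d\mathfrak m-q_\sigma\cos(2y-\pi/4)\,dy$ tends to zero uniformly as $\kappa\to\infty$, where $q_\sigma=\sigma^{-3/2}/(2\sqrt\pi)$.

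A Dirichlet or Neumann cut at one point changes the index by at most one. By symmetry it is enough to treat $y>0$ and double the result. We cut at $\sigma_1\kappa^{2/3}$ and $\sigma_2\kappa^{2/3}$.

\emph{Inner region.} We divide it by Neumann cuts into intervals of length
\[
r\simeq r_0\big/\big[1+\kappa^{1/2}(1+y)^{-3/4}\big],
\]
with $r_0$ a small constant. Since $x\sqrt\kappa\to0$, we have $x\le r$ for large $\kappa$. A function of zero mean on such an interval obeys $\sup|\psi|^2\le r\int|\psi'|^2$. By (a), $\mathcal Q\ge0$ on these functions, so each interval holds at most one negative state. The region contributes at most $C(\sigma_1+\sigma_1^{1/4})\kappa^{2/3}+C$.

\emph{Outer region.} We impose a Dirichlet condition and integrate by parts. By (b),
\[
\mathcal Q\ge\int\Big(\frac14|\psi'|^2-C\kappa^2y^{-3}|\psi|^2\Big)dy.
\]
For a nonincreasing $W\ge0$ on a Dirichlet half-line, the operator $-\partial_y^2-W$ has at most $(2/\pi)\int\sqrt W$ bound states \cite{calogero}. The region therefore contributes at most $C\sigma_2^{-1/2}\kappa^{2/3}$.

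\emph{Middle region.} We make Dirichlet cuts every $L$ periods, which changes the index by $O(\kappa^{2/3}/L)$. By (c) and an integration by parts, on each cell $\mathcal Q$ differs from the form of
\[
-\tfrac12\partial_y^2-q_\sigma\cos(2y-\pi/4)
\]
by $o(1)\int(|\psi'|^2+|\psi|^2)$. By Sturm's theorem, the number of Dirichlet eigenvalues below a given energy is $L$ times the mean number of zeros per period at that energy, up to $O(1)$. This mean number is continuous in the energy and in $q$ \cite{eastham}. Each cell thus contributes $L[\nu(q_\sigma)+o(1)]+O(1)$.

We let $\kappa\to\infty$, then $L\to\infty$, and finally $\sigma_1\to0$ and $\sigma_2\to\infty$. The result is
\[
\frac{\NN_0}{\kappa^{2/3}}\longrightarrow\frac2\pi\int_0^\infty\nu(q_\sigma)\,d\sigma .
\]
Changing the variable from $\sigma$ to $q_\sigma$ gives Eq.~(\ref{res3}).

\begin{thebibliography}{99}
\bibitem{huang} S. Huang \emph{et al.}, arXiv:2407.13769.
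\bibitem{ls} L. Lepori and L. Salasnich, arXiv:1703.02634.
\bibitem{tk} P.-L. Taillat and H. Kurkjian, arXiv:2607.07041.
\bibitem{bm} E. P. Bashkin and A. E. Meyerovich, Sov. Phys. JETP \textbf{47}, 992 (1978); Adv. Phys. \textbf{30}, 1 (1981).
\bibitem{erz} J. R. Engelbrecht, M. Randeria, and L. Zhang, Phys. Rev. B \textbf{45}, 10135 (1992).
\bibitem{am} R. H. Anderson and M. D. Miller, Phys. Rev. B \textbf{84}, 024504 (2011).
\bibitem{lam} D. Z. Li, R. H. Anderson, and M. D. Miller, Phys. Rev. B \textbf{85}, 224511 (2012); D. Z. Li, R. H. Anderson, M. D. Miller, and E. Crowell, arXiv:1403.0643.
\bibitem{mermin} N. D. Mermin, Phys. Rev. \textbf{159}, 161 (1967).
\bibitem{lu} Z.-K. Lu and G. V. Shlyapnikov, Phys. Rev. A \textbf{85}, 023614 (2012).
\bibitem{kc} M. Yu. Kagan and A. V. Chubukov, JETP Lett. \textbf{50}, 517 (1989); S. Raghu and S. A. Kivelson, arXiv:1009.3600.
\bibitem{baym} G. Baym and C. Pethick, \emph{Landau Fermi-Liquid Theory} (Wiley, New York, 1991).
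\bibitem{khoo} J. Y. Khoo and I. Sodemann Villadiego, arXiv:1806.04157.
\bibitem{mandal} I. Mandal, arXiv:2108.09480; K. R. Islam and I. Mandal, Ann. Phys. \textbf{457}, 169409 (2023).
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV} (Academic, New York, 1978).
\bibitem{zala} G. Zala, B. N. Narozhny, I. L. Aleiner, and V. I. Fal'ko, arXiv:cond-mat/0308052.
\bibitem{erdelyi} A. Erd\'elyi, \emph{Asymptotic Expansions} (Dover, New York, 1956).
\bibitem{calogero} F. Calogero, Commun. Math. Phys. \textbf{1}, 80 (1965).
\bibitem{eastham} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, Edinburgh, 1973).
\end{thebibliography}

\end{document}
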